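\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand\R{\mathbb{R}}
\newcommand\pr{\mathbb{P}}
\newcommand\ex{\mathbb{E}}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\kp{\kappa}
\newcommand\eqd{\stackrel{(d)}{=}}
\newcommand\hbe{\hat\beta}
\newcommand\db{B^{(\nu)}}
\newcommand\da{A^{(\nu)}}
\newcommand\dz{Z^{(\nu)}}
\newcommand\jb[1]{\langle #1\rangle}
\newcommand\sA{\mathsf{A}}
\newcommand\sZ{\mathsf{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cZ{\mathcal{Z}}

\title{On Bougerol's identity with arbitrary drift and dimension, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
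\maketitle

\begin{abstract}
Let $B$ be a Brownian motion, $A_t=\int_0^te^{2B_s}ds$ and $Z_t=e^{-B_t}A_t$. Hariya extended Bougerol's identity to a three-dimensional identity in law, which involves a Cauchy variable and holds at stopping times of $Z$. We extend his identity to every drift $\nu$ and every dimension $n$, by means of a path transformation of Pitman type for the diffusion of Alili, Dufresne and Yor. The Cauchy variable becomes a Student variable when $\nu<n/2$, and no random variable can take its place otherwise; a dual identity holds when $\nu>n/2$. In the original setting we prove converses. For an arbitrary pair of random variables in place of $(B_t,A_t)$, any two coordinates of the identity imply all three, and so does Bougerol's identity with a varying starting point. Moreover, the identity does not extend to the stopping times of any larger subfiltration of the Brownian filtration.
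\end{abstract}

\section{Introduction}

Let $B=\{B_t\}_{t\ge0}$ be a standard linear Brownian motion. For $\nu\in\R$, put
\[
 \db_t=B_t+\nu t,\qquad \da_t=\int_0^te^{2\db_s}ds,\qquad \dz_t=e^{-\db_t}\da_t ,
\]
the superscript being dropped when $\nu=0$. These functionals occur in the study of Asian options, random media and hyperbolic spaces; see \cite{mys}. A basic tool for handling them is Bougerol's identity \cite{bou}. In the form given by Alili and Gruet \cite{ag}, it reads
\begin{equation}\label{boug}
 e^{B_t}\sinh x+\beta(A_t)\eqd\sinh(x+B_t),\qquad t>0,\ x\in\R,
\end{equation}
with $\beta$ an independent Brownian motion. Hariya \cite[Theorem 1.1]{h20} strengthened it to
\begin{equation}\label{har}
\begin{split}
 &\bigl(e^{B_\tau}\sinh x+\beta(A_\tau),\ Ce^{B_\tau}\cosh x+\hbe(A_\tau),\ Z_\tau\bigr)\\
 &\qquad\eqd\bigl(\sinh(x+B_\tau),\ C\cosh(x+B_\tau),\ Z_\tau\bigr).
\end{split}
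\end{equation}
Here $\tau$ is a positive finite stopping time of $Z$, $\hbe$ is one more linear Brownian motion and $C$ is a standard Cauchy variable. He also proved a companion identity whose second coordinate on the left is $e^{B_\tau}$ \cite[Theorem 1.2]{h20}. In \cite[Lemma 3.1 and Theorem 1.3]{h22} he included the whole path of $Z$ in the companion identity, and found its counterpart for $\nu=1$ and $x=0$. Other extensions of \eqref{boug} involve local times \cite{bdy,hm} or matrices \cite{ass}; see also \cite{vak}. For a general drift, the only part of \eqref{har} that we know to have been extended is the first coordinate, by Alili, Dufresne and Yor \cite{ady}.

Our first aim is to treat all drifts, starting points and dimensions. Fix an integer $n\ge1$, $\nu\in\R$ and $a\in\R^n$, and write
\[
 \la=\nu-\frac n2,\qquad \jb y=\sqrt{1+|y|^2}.
\]
With $n$-dimensional Brownian motions $\beta$ and $W$, set
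\begin{equation}\label{UY}
 U_t=e^{\db_t}a+\beta(\da_t),\qquad
 Y_t=e^{\db_t}\Bigl(a+\int_0^te^{-\db_s}dW_s\Bigr).
\end{equation}
By It\^o's formula, $Y$ is a diffusion with generator
\[
 L=\tfrac12\Delta+\tfrac12(y\cdot\nabla)^2+\nu\,y\cdot\nabla ,
\]
and time reversal gives $U_t\eqd Y_t$ for fixed $t$. This is the argument of \cite{ady}. When $n=1$, $Y$ is the hyperbolic sine of the diffusion with generator $\frac12\frac{d^2}{dx^2}+\nu\tanh x\frac d{dx}$.

On the right-hand side of \eqref{har}, $Z$ is a functional of the process in the first coordinate. We therefore need a functional of $Y$ to play this role. Fix a unit vector $\om\in\R^n$ and let $\ell(y)=\jb y-\om\cdot y>0$. With $K_\la$ the Macdonald function, define
\[
 \rho(z)=\frac{K_{\la+1}(1/z)}{K_\la(1/z)}-\Bigl(\la+\frac12\Bigr)z\quad(z>0),
 \qquad\rho(z)=1\quad(z\le0).
\]
Let $\zeta$ be the continuous solution of
\begin{equation}\label{zeta}
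 \zeta_t=\ell(Y_t)\int_0^t\Bigl\{\jb a\,\rho\Bigl(\frac{\zeta_s}{\jb a\jb{Y_s}}\Bigr)-\om\cdot a\Bigr\}\frac{ds}{\ell(Y_s)^2}.
\end{equation}
By Lemma \ref{lode} below, it exists for every path of $Y$, is unique, and is positive for $t>0$. It is adapted to the filtration of $Y$.

Let $T$ be a stopping time of the right-continuous canonical filtration on $C([0,\infty);\R)$. Put
\begin{equation}\label{times}
 \tau=T(\dz),\qquad\sigma=T(\zeta),
\end{equation}
and assume that $0<\tau<\infty$ a.s. Every positive finite stopping time of $\dz$ is a.s.\ of this form. For a process $X$, the symbol $X_{[0,\tau]}$ stands for the pair $(\tau,\{X_{s\wedge\tau}\}_{s\ge0})$. Finally, for $\mu>0$ let
\[
 \pi_{\nu,\mu}(ds)=\frac{e^{\nu s-\mu\cosh s}}{2K_\nu(\mu)}\,ds,\qquad s\in\R,
\]
which is the law of the logarithm of a generalized inverse Gaussian (GIG) variable.

\begin{thm}\label{t1}
For all $n$, $\nu$, $a$ and $\om$, the process $\zeta$ has the same law as $\dz$. With $\tau$ and $\sigma$ as in \eqref{times},
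\begin{equation}\label{e1}
 \Bigl(U_\tau,\ e^{\db_\tau},\ \dz_{[0,\tau]}\Bigr)\eqd
 \Bigl(Y_\sigma,\ \frac{\jb{Y_\sigma}}{\jb a}e^\eta,\ \zeta_{[0,\sigma]}\Bigr),
\end{equation}
where, given $Y$, the variable $\eta$ has law $\pi_{\la,m}$ with $m=\jb a\jb{Y_\sigma}/\zeta_\sigma$.
\end{thm}

The next theorem determines what becomes of the Cauchy variable. For $\la\ne0$, let $\mathrm{St}_\la$ be the Student-type law on $\R$ with density proportional to $(1+s^2)^{-|\la|-1/2}$.

\begin{thm}\label{t2}
In the same setting, let $S$ be a real random variable independent of all the processes involved.
\begin{enumerate}[(i)]
\item The identity
\begin{equation}\label{e2}
 \Bigl(U_\tau,\ S\jb ae^{\db_\tau}+\hbe(\da_\tau),\ \dz_{[0,\tau]}\Bigr)
 \eqd\bigl(Y_\sigma,\ S\jb{Y_\sigma},\ \zeta_{[0,\sigma]}\bigr)
\end{equation}
holds if and only if $\nu<n/2$ and $S$ has law $\mathrm{St}_\la$.
\item The identity
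\begin{equation}\label{e3}
 \Bigl(U_\tau,\ e^{-\db_\tau}\bigl\{S\jb{U_\tau}+\hbe(\da_\tau)\bigr\},\ \dz_{[0,\tau]}\Bigr)
 \eqd\bigl(Y_\sigma,\ S\jb a,\ \zeta_{[0,\sigma]}\bigr)
\end{equation}
holds if and only if $\nu>n/2$ and $S$ has law $\mathrm{St}_\la$.
\end{enumerate}
\end{thm}

\begin{rem}\label{r1}
(1) If $\la=\pm1/2$, then $\rho\equiv1$, $\mathrm{St}_\la$ is the Cauchy law, and
\[
 \zeta_t=\ell(a)\ell(Y_t)\int_0^t\ell(Y_s)^{-2}ds .
\]
Take $n=1$, $\nu=0$, $\om=1$ and $a=\sinh x$. Then $Y=\sinh(x+B')$ for a Brownian motion $B'$, and $\zeta_t=e^{-B'_t}\int_0^te^{2B'_s}ds$. Thus \eqref{e2} contains \eqref{har}, and \eqref{e1} contains \cite[Theorem 1.2]{h20}. The case $n=1$, $\nu=1$, $a=0$ of \eqref{e1} corresponds to \cite[Theorem 1.3]{h22}.

(2) If $\nu=(n-1)/2$, then $(\jb Y,Y)$ is Brownian motion on the hyperboloid model of $n$-dimensional hyperbolic space. So \eqref{har} holds there with the same Cauchy variable. Earlier links between hyperbolic space, \eqref{boug} and $Z$ are found in \cite{ag,bou15}.

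(3) The identity of \cite{ady} allows a drift in $W$ as well. We show in Proposition \ref{pno} that Theorem \ref{t1} has no such extension, whatever functional of the diffusion is used in place of $\zeta$.
\end{rem}

Our second aim is to find out exactly when \eqref{har} holds. Let $(X,\sA)$ be \emph{any} random pair in $\R\times(0,\infty)$, for instance $(B,A)$ at an arbitrary positive random time. Put $\sZ=e^{-X}\sA$. For $x\in\R$, with $\beta$ now linear, compare the triples
\begin{equation}\label{triples}
\begin{gathered}
 \bigl(e^X\sinh x+\beta(\sA),\ Ce^X\cosh x+\hbe(\sA),\ \sZ\bigr),\\
 \bigl(\sinh(x+X),\ C\cosh(x+X),\ \sZ\bigr).
\end{gathered}
\end{equation}

\begin{thm}\label{t3}
The following are equivalent.
\begin{enumerate}[(a)]
\item The conditional law of $X$ given $\sZ$ is $\pi_{0,1/\sZ}$.
\item The triples agree in law for every $x$.
\item For some $x$, they agree in law after one of the three coordinates is deleted from both.
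\item Their first coordinates agree in law for all $x$ in a set of positive Lebesgue measure.
\item Their second coordinates agree in law for all $x$ in a set with an accumulation point in $\R$.
\end{enumerate}
No finite set of $x$ suffices in (d) or (e).
\end{thm}

In particular, \eqref{boug} by itself implies \eqref{har} for $\tau=t$. This bears on a question in \cite{h20}, to which we return in Subsection \ref{sq}. It also leads to the necessity of the assumption on $\tau$. Let $\{\cF_t\}$ and $\{\cZ_t\}$ be the filtrations of $B$ and $Z$.

\begin{thm}\label{t4}
Fix $x\in\R$.
\begin{enumerate}[(i)]
\item A positive finite stopping time $\tau$ of $B$ satisfies
\begin{equation}\label{e4}
 \bigl(e^{B_\tau}\sinh x+\beta(A_\tau),\ Z_{[0,\tau]}\bigr)\eqd\bigl(\sinh(x+B_\tau),\ Z_{[0,\tau]}\bigr)
\end{equation}
if and only if it is a stopping time of $Z$.
\item Let $\{\cG_t\}$ be a filtration with $\cZ_t\subset\cG_t\subset\cF_t$. If \eqref{har} holds for every positive bounded stopping time of $\{\cG_t\}$, then $\cG_t=\cZ_t$ for all $t$.
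\end{enumerate}
\end{thm}

The theorems are proved in Section \ref{sp}. Section \ref{sr} deals with the second drift and with the question just mentioned, and Section \ref{sc} lists what is left open.

Filtrations generated by processes are always completed and made right-continuous. The auxiliary objects $\beta,\hbe,W,C,S$ are independent of one another, of $B$ and of $(X,\sA)$. The facts on $K_\la$ that we use can be found in \cite[Chapter 5]{leb}.

\section{Proofs}\label{sp}

\subsection{Preliminaries on GIG laws}

\begin{lem}\label{luniq}
Let $p(s,s')>0$ be a Markov transition density on $\R$, and write $(fp)(s')=\int f(s)p(s,s')\,ds$. Suppose that a measurable $g:\R\to(0,\infty)$ satisfies $gp=g$ a.e. Then every invariant probability measure has a density proportional to $g$.
\end{lem}

\begin{proof}
An invariant probability measure has a density $f$. For $c>0$, the integrable function $\phi=(f-cg)^+$ satisfies $\phi p\ge\phi$. Both sides have the same integral, so $\phi p=\phi$ a.e. As $p>0$, either $\phi=0$ a.e.\ or $\phi>0$ a.e. Since $c$ is arbitrary, $f/g$ is a.e.\ constant.
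\end{proof}

The density in (i) below is the generalized hyperbolic density of Barndorff-Nielsen \cite{bn}. The ``if'' part of (iii) is closely related to the independence property of GIG and gamma variables in \cite{my2}.

\begin{prop}\label{pgig}
Let $X$ have law $\pi_{\nu,\mu}$ and put $U=e^Xa+\beta(e^X/\mu)$.
\begin{enumerate}[(i)]
\item The density of $U$ at $y\in\R^n$ is
\begin{equation}\label{dens}
 p^{n,\nu}_\mu(a,y)=\Bigl(\frac\mu{2\pi}\Bigr)^{n/2}\Bigl(\frac{\jb y}{\jb a}\Bigr)^{\la}
 \frac{K_\la(\mu\jb a\jb y)}{K_\nu(\mu)}\,e^{\mu a\cdot y}.
\end{equation}
\item Define $\eta$ by $e^X=\jb Ue^\eta/\jb a$. Given $U$, its law is $\pi_{\la,\mu\jb a\jb U}$.
\item Let $m>0$, and let $\eta$ have law $\pi_{\la,m}$ and be independent of $(S,\hbe)$. Then $e^\eta S+\hbe(e^\eta/m)\eqd S$ if and only if $\la<0$ and $S$ has law $\mathrm{St}_\la$.
\end{enumerate}
\end{prop}

\begin{proof}
Expanding $|y-e^sa|^2$, we find that $(X,U)$ has the density
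\[
 \frac{(\mu/2\pi)^{n/2}}{2K_\nu(\mu)}\,e^{\mu a\cdot y}
 \exp\Bigl\{\la s-\frac\mu2\bigl(\jb a^2e^s+\jb y^2e^{-s}\bigr)\Bigr\}
\]
at $(s,y)$. Translating $s$ by $\log(\jb y/\jb a)$ gives (i) and (ii).

The identity in (iii) says that the law of $S$ is invariant for the transition density $p^{1,\la}_m$. By \eqref{dens}, $\jb s^{2\la-1}p^{1,\la}_m(s,s')$ is symmetric in $(s,s')$. Hence $g(s)=\jb s^{2\la-1}$ is invariant. It is integrable exactly when $\la<0$, and Lemma \ref{luniq} gives (iii).
\end{proof}

Since $K_{-1/2}(w)=\sqrt{\pi/(2w)}\,e^{-w}$, a particular case of \eqref{dens} is
\begin{equation}\label{hyp}
 p^{1,0}_\mu(\sinh x,\sinh s)\cosh s=\frac{e^{-\mu\cosh(s-x)}}{2K_0(\mu)}.
\end{equation}

\subsection{An intertwining relation}

The function $\chi(w)=\sqrt w\,K_\la(w)$ satisfies $\chi''=\{1+(\la^2-\frac14)w^{-2}\}\chi$. From $K_\la'(w)=-K_{\la+1}(w)+\la K_\la(w)/w$ we get
\begin{equation}\label{rho}
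 \rho(z)=-\frac{\chi'}{\chi}\Bigl(\frac1z\Bigr),\qquad
 \rho'(z)=\frac{1-\rho(z)^2}{z^2}+\la^2-\frac14,\qquad z>0 .
\end{equation}
In terms of $\alpha_t=\zeta_t/\ell(Y_t)$, equation \eqref{zeta} reads
\begin{equation}\label{ode}
 \frac{d\alpha_t}{dt}=\frac1{\ell(Y_t)^2}\Bigl\{\jb a\,\rho\Bigl(\frac{\ell(Y_t)\alpha_t}{\jb a\jb{Y_t}}\Bigr)-\om\cdot a\Bigr\}
\end{equation}
with $\alpha_0=0$.

\begin{lem}\label{lode}
For every continuous path $Y$ and every $\alpha_0\ge0$, equation \eqref{ode} has a unique global solution, which is positive for $t>0$. The solution depends continuously on $(Y,\alpha_0)$, for locally uniform convergence.
\end{lem}

\begin{proof}
As $w\to\infty$,
\[
 K_\la(w)=\sqrt{\frac{\pi}{2w}}\,e^{-w}\Bigl\{1+\frac{4\la^2-1}{8w}+O(w^{-2})\Bigr\},
\]
so $\rho(z)=1+O(z^2)$ as $z\downarrow0$. As $w\downarrow0$, $wK_\la'(w)/K_\la(w)\to-|\la|$, so $\rho(z)=O(z)$ as $z\to\infty$. By \eqref{rho}, $\rho'$ is bounded, and $\rho$ is Lipschitz on $\R$. Existence, uniqueness and continuity follow from Picard's theorem and Gronwall's lemma. Whenever $\alpha_t\le0$, the right-hand side of \eqref{ode} equals $\ell(a)/\ell(Y_t)^2>0$, which gives positivity.
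\end{proof}

Keeping the parameter $a$ in \eqref{ode} fixed, we may now start $(Y,\zeta)$ from any $(y,z)\in\R^n\times[0,\infty)$. To do so, replace $a$ by $y$ in the definition \eqref{UY} of $Y$ and take $\alpha_0=z/\ell(y)$. For $z>0$, the pair $(Y,\log\zeta)$ is a non-explosive solution of a stochastic differential equation with smooth coefficients on $\R^{n+1}$. Let $P_t$ be its semigroup.

We compute its generator. The diffusion matrix of $Y$ is $I+yy^\top$, and $\nabla\ell=y/\jb y-\om$. Direct differentiation gives
\[
 (I+yy^\top)\nabla\ell=\ell y-\om,\qquad
 \nabla\ell\cdot(\ell y-\om)=\ell^2,\qquad
 L\ell=\Bigl(\nu+\frac12\Bigr)\ell-\frac{\la+1/2}{\jb y}.
\]
Since $\log\zeta=\log\ell(Y)+\log\alpha$, the generator in the variables $(y,u)$ is
\[
 G=L+V\cdot\nabla\,\partial_u+\tfrac12\partial_u^2+b\,\partial_u ,
\]
where $V(y)=y-\om/\ell(y)$ and
\[
 b(y,u)=\nu-\frac{\la+1/2}{\jb y\ell(y)}
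 +\frac{e^{-u}}{\ell(y)}\Bigl\{\jb a\,\rho\Bigl(\frac{e^u}{\jb a\jb y}\Bigr)-\om\cdot a\Bigr\}.
\]

In the rest of this subsection $\mu=e^{-u}$. Put
\[
 h(u)=2K_\nu(\mu),\qquad q(u)=\mu^2+\nu^2,\qquad k(y,u)=h(u)\,p^{n,\nu}_\mu(a,y).
\]
Bessel's equation says that $h''=qh$. Let $L^*$ be the formal adjoint of $L$ for Lebesgue measure.

\begin{lem}\label{lwave}
We have $L^*k=\frac12(\partial_u^2-q)k$ and $bk=\partial_uk+\operatorname{div}(kV)$.
\end{lem}

\begin{proof}
Because $\jb a>|a|$, the function $k$ and its derivatives decay exponentially in $y$, locally uniformly in $u$. Let $\hat k$ be the Fourier transform of $k$ in $y$, evaluated at $\xi=e^r\theta$ with $|\theta|=1$. By Proposition \ref{pgig}\,(i) and a translation of $s$,
\begin{align*}
 \hat k&=\int_\R\exp\Bigl(\nu s-e^{-u}\cosh s+ie^{s+r}\theta\cdot a-\tfrac12e^{s+2r+u}\Bigr)ds\\
 &=e^{-\nu r}\int_\R\exp(\nu s+ie^s\theta\cdot a)\,J\,ds .
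\end{align*}
Here $J=\exp(-j_1-j_2-j_3)$, with $j_1=\frac12e^{s-r-u}$, $j_2=\frac12e^{r-s-u}$ and $j_3=\frac12e^{s+r+u}$. We have
\[
 (\partial_r^2-\partial_u^2)J=\bigl\{(j_1-j_2-j_3)^2-(j_1+j_2-j_3)^2\bigr\}J=(e^{2r}-e^{-2u})J .
\]
On the other hand, $Le^{i\xi\cdot y}=\frac12\{(\partial_r+\nu)^2-\nu^2-e^{2r}\}e^{i\xi\cdot y}$. Hence the Fourier transform of $L^*k$ is $\frac12(\partial_u^2-e^{-2u}-\nu^2)\hat k$, which proves the first equation.

For the second, \eqref{dens} shows that $k$ is a constant multiple of
\[
 \mu^{(n-1)/2}\jb y^{\la-1/2}\chi(\mu\jb a\jb y)\,e^{\mu a\cdot y}.
\]
The derivation $N=\partial_u+V\cdot\nabla$ satisfies $N\log\mu=-1$ and
\[
 N\log\jb y=1-\frac1{\jb y\ell},\qquad N(\mu\jb y)=-\frac\mu\ell,\qquad N(\mu a\cdot y)=-\frac{\mu\,\om\cdot a}\ell .
\]
Moreover $\operatorname{div}V=n-1/(\jb y\ell)$. Adding these contributions and using \eqref{rho}, we obtain $N\log k+\operatorname{div}V=b$.
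\end{proof}

Let $Q_t$ be the semigroup of the diffusion on $\R$ with generator
\[
 G_0=\frac12\frac{d^2}{du^2}+\frac{h'}h\frac d{du}.
\]
This diffusion does not explode, as its drift is positive on $\R$ and bounded on $[0,\infty)$. Define a Markov kernel $\Lambda$ by
\[
 \Lambda f(u)=\int_{\R^n}f(y,u)\,p^{n,\nu}_\mu(a,y)\,dy .
\]

We now follow the method of Rogers and Pitman \cite{rp}. The idea of coupling two diffusions through a positive solution of a wave equation, with a drift given by its logarithmic derivative, is developed by Budway, Pal and Shkolnikov \cite{bps}. In their Theorem 1 the two diffusions are driven by independent noises, whereas $\zeta$ has no noise of its own.

\begin{prop}\label{pint}
Suppose that $\zeta_0=z>0$ and that $Y_0$ has density $p^{n,\nu}_{1/z}(a,\cdot)$. Then $\log\zeta$ is Markov with semigroup $Q_t$. For every $t\ge0$, the conditional density of $Y_t$ given $\zeta_{[0,t]}$ is $p^{n,\nu}_{1/\zeta_t}(a,\cdot)$.
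\end{prop}

\begin{proof}
For $f\in C_c^\infty(\R^{n+1})$, integration by parts in $y$ and Lemma \ref{lwave} give
\begin{align*}
 \int k\,Gf\,dy&=\int\Bigl\{\tfrac12(\partial_u^2k-qk)f+\partial_uk\,\partial_uf+\tfrac12k\,\partial_u^2f\Bigr\}dy\\
 &=\frac12\Bigl(\frac{d^2}{du^2}-q\Bigr)(h\Lambda f).
\end{align*}
Since $h''=qh$, this means $\Lambda Gf=G_0\Lambda f$. Note that $\Lambda f\in C_c^\infty(\R)$. By Dynkin's formula, the two families of probability measures $M_t=Q_t\Lambda(u,\cdot)$ and $M_t=\Lambda P_t(u,\cdot)$ therefore both solve
\begin{equation}\label{fwd}
 M_tf=\Lambda f(u)+\int_0^tM_sGf\,ds,\qquad f\in C_c^\infty(\R^{n+1}).
\end{equation}

We use the following result \cite[Chapter 4, Proposition 9.19]{ek}. Consider an operator on $C_0(E)$, with $E$ a locally compact separable metric space. If it satisfies the positive maximum principle, its domain is a dense algebra, and its martingale problem is well posed, then its forward equation has at most one solution in probability measures for each initial value. The operator $G$ on $C_c^\infty(\R^{n+1})$ qualifies, because the corresponding stochastic differential equation has smooth coefficients and does not explode. Hence \eqref{fwd} yields $\Lambda P_t=Q_t\Lambda$.

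If $g$ depends on $u$ only, then $\Lambda(gf)=g\Lambda f$. For bounded measurable $g_1,\dots,g_j$ of this kind, induction now gives
\[
 \Lambda P_{t_1}g_1P_{t_2}g_2\cdots P_{t_j}(g_jf)=Q_{t_1}g_1Q_{t_2}g_2\cdots Q_{t_j}(g_j\Lambda f),
\]
which contains both assertions.
\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

For the left-hand sides we rely on the theorem of Matsumoto and Yor.

\begin{prop}[{\cite[Theorem 1.6 and Proposition 1.7]{my1}}]\label{pmy}
The process $\{\log\dz_t\}_{t>0}$ is a diffusion with generator $G_0$. For $t>0$, the conditional law of $\db_t$ given $\dz_{[0,t]}$ is $\pi_{\nu,1/\dz_t}$.
\end{prop}

\begin{lem}\label{lstop}
Let $X$ and $R$ be continuous processes with $R_t>0$ for $t>0$, and let $z\mapsto\Pi_z$, $z>0$, be a weakly continuous family of laws. Suppose that for each $t>0$, the conditional law of $X_t$ given $R_{[0,t]}$ is $\Pi_{R_t}$. Then, for every positive finite stopping time $\tau$ of the filtration $\{\mathcal R_t\}$ of $R$, the conditional law of $X_\tau$ given $\mathcal R_\tau$ is $\Pi_{R_\tau}$.
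\end{lem}

\begin{proof}
Put $\tau_j=2^{-j}(\lfloor2^j\tau\rfloor+1)$. Let $H$ be bounded and $\mathcal R_\tau$-measurable, and let $f$ be bounded and continuous. Each $H\mathbf 1_{\{\tau_j=t\}}$ is a.s.\ a function of $R_{[0,t]}$. Summing over $t$ gives $\ex[Hf(X_{\tau_j})]=\ex[H\,\Pi_{R_{\tau_j}}f]$. Now let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Recall that $\da_t=e^{\db_t}\dz_t$. By Propositions \ref{pmy} and \ref{pgig}\,(i), the conditional density of $U_t$ given $\dz_{[0,t]}$ is $p^{n,\nu}_{1/\dz_t}(a,\cdot)$.

Take an independent copy $(U',Z')$ of $(U,\dz)$. For $\varepsilon>0$, let $(Y^\varepsilon,\zeta^\varepsilon)$ start from $(U'_\varepsilon,Z'_\varepsilon)$ and be driven by $(B,W)$. Propositions \ref{pint} and \ref{pmy} show that, for each $t$,
\[
 \bigl(Y^\varepsilon_t,\{\zeta^\varepsilon_s\}_{s\le t}\bigr)\eqd
 \bigl(U_{\varepsilon+t},\{\dz_{\varepsilon+s}\}_{s\le t}\bigr).
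\]
As $\varepsilon\downarrow0$, the starting point tends to $(a,0)$ a.s. By Lemma \ref{lode}, we obtain
\[
 (Y_t,\zeta_{[0,t]})\eqd(U_t,\dz_{[0,t]}).
\]
In particular $\zeta\eqd\dz$, and so $\zeta_{[0,\sigma]}\eqd\dz_{[0,\tau]}$.

Apply Lemma \ref{lstop} to $(Y,\zeta)$ and to $(\db,\dz)$, and condition on a stopped path with terminal value $1/\mu$. Then $Y_\sigma$ has density $p^{n,\nu}_\mu(a,\cdot)$, while $(\db_\tau,U_\tau)$ is distributed as the pair $(X,U)$ of Proposition \ref{pgig}. Parts (i) and (ii) of that proposition give \eqref{e1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Theorem \ref{t1}, it suffices to compare the conditional laws of the second coordinates given the other two. Put $m=\jb a\jb{U_\tau}/\dz_\tau$. Given $(U_\tau,\dz_{[0,\tau]})$, we have
\[
 \jb ae^{\db_\tau}=\jb{U_\tau}e^\eta,\qquad
 \da_\tau=\jb{U_\tau}^2\frac{e^\eta}m,\qquad
 e^{-2\db_\tau}\da_\tau=\jb a^2\frac{e^{-\eta}}m ,
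\]
where $\eta$ has law $\pi_{\la,m}$. By Brownian scaling, the second coordinates on the left of \eqref{e2} and \eqref{e3} are conditionally distributed as
\[
 \jb{U_\tau}\bigl\{e^\eta S+\hbe(e^\eta/m)\bigr\}\qquad\text{and}\qquad
 \jb a\bigl\{e^{-\eta}S+\hbe(e^{-\eta}/m)\bigr\}.
\]
Each identity therefore holds if and only if the corresponding variable in braces has the law of $S$ for almost every value of $m$. As $-\eta$ has law $\pi_{-\la,m}$, both assertions follow from Proposition \ref{pgig}\,(iii).
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

The implication (a)$\Rightarrow$(b) is \cite[Proposition 2.3\,(i)]{h20}, applied conditionally on $\sZ$. It also follows from \eqref{hyp} and Proposition \ref{pgig} with $\la=-1/2$, by the scaling used in the last proof. Clearly (b) implies (c), (d) and (e). We show that each of these implies (a).

\medskip\noindent\emph{Step 1: the cases of (c) in which $\sZ$ is kept.}
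Condition on $\sZ=z$. If the first coordinates agree in law, then the law of $X$ is invariant for the Markov transition
\[
 s\mapsto\sinh^{-1}\bigl(e^s\sinh x+\beta(ze^s)\bigr)-x .
\]
If the second coordinates agree in law, then under the conditional law
\[
 \ex\bigl[\exp\{-(r\cosh x+r^2z/2)e^X\}\bigr]=\ex\bigl[e^{-r\cosh(x+X)}\bigr],\qquad r\ge0 .
\]
Let $I_c$ be the first hitting time of $c>0$ by $\sqrt z\,\beta(t)+t\cosh x$. It satisfies $\ex[\exp\{-(r\cosh x+r^2z/2)I_c\}]=e^{-rc}$. Thus $e^X\eqd I_{\cosh(x+X)}$, and the law of $X$ is invariant for the transition $s\mapsto\log I_{\cosh(x+s)}$.

Both transitions have positive densities. Both preserve $\pi_{0,1/z}$, by (a)$\Rightarrow$(b) applied with constant $\sZ$. Lemma \ref{luniq} gives (a).

\medskip\noindent\emph{Step 2: analytic continuation.}
For $r>0$ and $|\operatorname{Im}w|\le\pi/2$, put
\[
 F_r(w)=\ex\bigl[\exp(-re^X\cosh w-r^2\sA/2)\bigr]-\ex\bigl[\exp\{-r\cosh(w+X)\}\bigr].
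\]
Both integrands have modulus at most $1$. So $F_r$ is bounded and continuous on the closed strip, and holomorphic inside. The value $F_r(x+i\theta)$ is the difference between the characteristic functions of the triples \eqref{triples} at $(-r\sin\theta,r\cos\theta,0)$.

In the remaining case of (c), $F_r$ therefore vanishes on a vertical segment. In case (e), it vanishes on a real set with an accumulation point. In case (d), it vanishes on a boundary set of positive measure. By the identity theorem in the first two cases, and by the boundary uniqueness theorem for bounded holomorphic functions in the third, $F_r\equiv0$. Take $w$ real and write $s=re^w/2$, $t=re^{-w}/2$. Then
\begin{equation}\label{kg}
 \ex\bigl[e^{-(s+t)e^X-2st\sA}\bigr]=\ex\bigl[e^{-se^X-te^{-X}}\bigr],\qquad s,t>0 .
\end{equation}

\medskip\noindent\emph{Step 3: \eqref{kg} implies (a).}
The operator $\partial_s\partial_t-1$ annihilates the right-hand side of \eqref{kg}. Applying it to the left-hand side, we get
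\begin{equation}\label{st0}
 \ex\bigl[(e^{2X}-1-2\sA)f(e^X,\sA)-2\sA\,Df(e^X,\sA)\bigr]=0,\qquad D=u\partial_u+v\partial_v,
\end{equation}
for $f(u,v)=e^{-\gamma_1u-\gamma_2v}$ with $(\gamma_1,\gamma_2)=(s+t,2st)$. These pairs cover an open subset of $\R^2$. By analyticity, \eqref{st0} holds whenever $\operatorname{Re}\gamma_1>0$ and $\operatorname{Re}\gamma_2>0$.

By Fourier inversion, every $f\in C_c^\infty((0,\infty)^2)$ is the integral of $e^{-(1+i\xi_1)u-(1+i\xi_2)v}$ against a Schwartz function of $(\xi_1,\xi_2)$. Fubini's theorem extends \eqref{st0} to such $f$. Choosing $f(u,v)=g(\log u,v/u)/(2v)$, we arrive at
\[
 \ex\Bigl[\partial_1g(X,\sZ)-\frac{\sinh X}{\sZ}\,g(X,\sZ)\Bigr]=0,\qquad g\in C_c^\infty(\R\times(0,\infty)).
\]
This is a conditional form of the Stein equation for GIG laws (cf.\ \cite{kl}). It says that the Radon measure $e^{(\cosh y)/z}\,\pr(X\in dy,\sZ\in dz)$ has zero distributional derivative in $y$. That measure is therefore the product of $dy$ and a measure in $z$, which is (a).

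\medskip\noindent\emph{Step 4: finite sets.}
Let $x_1,\dots,x_j\in\R$. Take a pair satisfying (a) with $\sZ$ exponentially distributed, so that $(e^X,\sA)$ has a positive continuous density in $(u,v)$. Add to this density the function
\[
 \varepsilon\,\partial_v\prod_{l=1}^j\bigl(\partial_u^2+2\sinh^2\!x_l\,\partial_v\bigr)\bigl(\partial_u^2-2\cosh^2\!x_l\,\partial_v\bigr)\phi,
 \qquad0\ne\phi\in C_c^\infty((0,\infty)^2).
\]
This function is not zero, as its Fourier transform shows. For small $\varepsilon>0$ we thus obtain a different probability density with the same law of $X$. By integration by parts, the added function is orthogonal to
\[
 e^{i\xi u\sinh x_l-\xi^2v/2}\quad\text{and}\quad e^{-|\xi|u\cosh x_l-\xi^2v/2},\qquad\xi\in\R .
\]
Hence the first coordinates still agree in law at each $x_l$, and so do the second. But (a) implies (b), hence \eqref{kg}, and under \eqref{kg} the law of $X$ determines that of $(e^X,\sA)$. So the new pair violates (a). \qed

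\subsection{Proof of Theorem \ref{t4}}

For bounded measurable $f$, write $\bar f(z)=\int f\,d\pi_{0,1/z}$.

\begin{lem}\label{lmeas}
Let $t>0$ and $E\in\cF_t$. Suppose that $\ex[f(B_t)-\bar f(Z_t);E\cap\Gamma]=0$ for all bounded measurable $f$ and all events $\Gamma$ determined by $Z_{[0,t]}$. Then $E\in\cZ_t$.
\end{lem}

\begin{proof}
Let $\psi=\pr(E\mid Z_{[0,t]})$. By the assumption and Proposition \ref{pmy},
\[
 \ex[(\mathbf 1_E-\psi)f(B_t);\Gamma]=\ex[(\mathbf 1_E-\psi)\bar f(Z_t);\Gamma]=0 .
\]
For $0<s\le t$ we have $1/A_s=e^{-B_t}/Z_t+\int_s^tZ_r^{-2}dr$ and $e^{B_s}=A_s/Z_s$. So $B_t$ and $Z_{[0,t]}$ generate $\cF_t$ up to null sets. It follows that $\mathbf 1_E=\psi$ a.s.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
(i) The ``if'' part is contained in Theorem \ref{t1} and Remark \ref{r1}\,(1). Assume \eqref{e4}. Apply Theorem \ref{t3}, (c)$\Rightarrow$(a), conditionally on any event of positive probability determined by $Z_{[0,\tau]}$. We find that the conditional law of $B_\tau$ given $Z_{[0,\tau]}$ is $\pi_{0,1/Z_\tau}$.

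By the strong Markov property of $B$, given $\cF_\tau$ the process $\{(\sinh B_{\tau+s},Z_{\tau+s})\}_{s\ge0}$ is the diffusion $(Y,\zeta)$ with parameters $n=1$, $\nu=0$, $a=0$, $\om=1$. Indeed, for these parameters $\ell(\sinh B)=e^{-B}$, and \eqref{ode} reads $dA_t/dt=e^{2B_t}$. Given only $Z_{[0,\tau]}$, its initial law is the one required in Proposition \ref{pint}, by \eqref{hyp}.

Fix $t>0$. Since $\tau$ is determined by $Z_{[0,\tau]}$, on $\{\tau\le t\}$ we may apply that proposition at time $t-\tau$. On this event, then, the conditional law of $B_t$ given $(\tau,Z_{[0,t]})$ is $\pi_{0,1/Z_t}$. Lemma \ref{lmeas} yields $\{\tau\le t\}\in\cZ_t$.

(ii) Let $0<t<t'$ and $E\in\cG_t$. Let $\tau$ equal $t$ on $E$ and $t'$ off $E$. For $c>0$, put $g(y,z)=\{f(y)-\bar f(z)\}\mathbf 1_{\{z\le c\}}$. By Theorem \ref{t3}, $\ex[g(B_\tau,Z_\tau)]=0=\ex[g(B_{t'},Z_{t'})]$. Therefore
\[
 \ex[g(B_t,Z_t);E]=\ex[g(B_{t'},Z_{t'});E].
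\]
By scaling and Laplace's method, $(\log Z_{t'})/\sqrt{t'}$ converges in law to $2\max_{s\le1}B_s-B_1>0$ as $t'\to\infty$. So the right-hand side tends to $0$. Letting $c\to\infty$, we get $\ex[f(B_t)-\bar f(Z_t);E]=0$ for every $E\in\cG_t$. Since $\cZ_t\subset\cG_t$, Lemma \ref{lmeas} gives $\cG_t=\cZ_t$. For $t=0$ both $\sigma$-fields are trivial.
\end{proof}

\begin{rem}
In \eqref{e4} the path cannot be replaced by its endpoint. As $(Z_{1/2},Z_1)$ has a density, there is an event $\Gamma$ determined by this pair with $\pr(\Gamma\mid Z_1)=1/2$. Let $E$ be the symmetric difference of $\Gamma$ and $\{B_1>0\}$. Proposition \ref{pmy} and Lemma \ref{lstop} give
\[
 \pr(E\mid B_1,Z_1)=\pr(E\mid\cZ_1)=\tfrac12 .
\]
Let $\tau=1$ on $E$ and $\tau=2$ otherwise. This is a stopping time of $B$ but not of $Z$. Nevertheless $E$ is independent of $\{(B_t,Z_t)\}_{t\ge1}$, so \eqref{har} holds at $\tau$.
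\end{rem}

\section{Some related results}\label{sr}

\subsection{Impossibility of a second drift}

For $\kp\in\R^n$, let
\[
 U^\kp_t=e^{\db_t}a+\int_0^te^{\db_s}(dW_s+\kp\,ds),
\]
and let $Y^\kp$ be the diffusion with generator $L+\kp\cdot\nabla$ starting from $a$. Time reversal gives $U^\kp_t\eqd Y^\kp_t$ for every $\kp$, as in \cite{ady}. The joint identity, however, singles out $\kp=0$.

\begin{prop}\label{pno}
There is a continuous process $\zeta'$, adapted to the filtration of $Y^\kp$, such that
\[
 (U^\kp_t,\dz_{[0,t]})\eqd(Y^\kp_t,\zeta'_{[0,t]})\qquad\text{for all }t>0,
\]
if and only if $\kp=0$.
\end{prop}

\begin{proof}
The case $\kp=0$ is covered by Theorem \ref{t1}, since $U^0_t$ and $U_t$ have the same conditional law given $B$. Suppose that $\zeta'$ exists for some $\kp\ne0$. Write $E_t=e^{\db_t}$. For $f\in C_c^\infty(\R^n)$, put
\[
 R_\kp(y,v)=\tfrac12v^2\{\Delta+(a\cdot\nabla)^2\}f+v(\nu+\tfrac12)a\cdot\nabla f-Lf+(v-1)\kp\cdot\nabla f ,
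\]
all derivatives being evaluated at $y$. For a bounded measurable functional $H$ and $t\ge s>0$, the assumption gives
\[
 \ex[H(\dz_{[0,s]})f(U^\kp_t)]=\ex[H(\zeta'_{[0,s]})f(Y^\kp_t)].
\]
Take right derivatives at $t=s$ by It\^o's formula, and use the assumption once more at time $s$. This yields
\[
 \ex[R_\kp(U^\kp_s,E_s)\mid\dz_{[0,s]}]=0 .
\]
The same relation holds with $0$ in place of $\kp$. Consequently
\[
 \ex\bigl[(E_s-1)\kp\cdot\nabla f(U^0_s)\bigm|\dz_{[0,s]}\bigr]
 =\ex\bigl[R_\kp(U^0_s,E_s)-R_\kp(U^\kp_s,E_s)\bigm|\dz_{[0,s]}\bigr].
\]

By Proposition \ref{pmy}, the left-hand side is $\phi_1(\dz_s)$ for a continuous function $\phi_1$ that does not depend on $s$. As for the right-hand side, $R_\kp(\cdot,v)$ has Lipschitz constant $O(1+v^2)$, and the Cauchy--Schwarz inequality gives
\[
 |U^\kp_s-U^0_s|\le|\kp|\bigl(sE_s\dz_s\bigr)^{1/2}.
\]
Thus $|\phi_1(\dz_s)|\le\sqrt s\,\phi_2(\dz_s)$ a.s., where $\phi_2$ is also continuous and independent of $s$. The law of $\dz_s$ has full support in $(0,\infty)$, so $|\phi_1|\le\sqrt s\,\phi_2$ everywhere. Letting $s\downarrow0$ shows that $\phi_1\equiv0$.

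By Proposition \ref{pgig}, the equation $\phi_1(1)=0$ reads $\int g\,\kp\cdot\nabla f\,dy=0$, where
\[
 g(y)=\Bigl\{\frac{\jb y}{\jb a}\,\frac{K_{\la+1}(\jb a\jb y)}{K_\la(\jb a\jb y)}-1\Bigr\}p^{n,\nu}_1(a,y).
\]
As $f$ is arbitrary, the smooth integrable function $g$ is constant along lines parallel to $\kp$. Hence $g\equiv0$. This is impossible, because the factor in braces tends to infinity with $|y|$.
\end{proof}

\subsection{From Bougerol's identity to the joint law of $B_t$ and $A_t$}\label{sq}

In \cite[Section 4]{h20}, Hariya asks for an explanation, through It\^o's formula and stochastic differential equations, of the joint identity between the first and third coordinates in \eqref{har} at a fixed time. He suggests that it might lead to another proof of Yor's formula \cite{yor} for the law of $(B_t,A_t)$.

Theorem \ref{t3} provides one answer. It\^o's formula and time reversal prove \eqref{boug} for all $x$, as recalled in the introduction. The implication (d)$\Rightarrow$(b), whose proof uses nothing about the process $Z$, then gives the joint identity. Furthermore, (a) says that
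\[
 \pr(B_t\in dy,\ 1/Z_t\in d\mu)=e^{-\mu\cosh y}\,dy\,\vartheta_t(d\mu)
\]
for some measure $\vartheta_t$. Integrating out $\mu$, we see that $\vartheta_t$ is determined by
\[
 \int_0^\infty e^{-\mu\cosh y}\,\vartheta_t(d\mu)=\frac{e^{-y^2/(2t)}}{\sqrt{2\pi t}},\qquad y\in\R .
\]
Let $\Theta_\mu(t)$ be the unnormalized Hartman--Watson density, defined by its integral representation. The direct computation in \cite[Subsection A.3]{h20} shows that $\Theta_\mu(t)\,d\mu/\mu$ has the same transform. Hence $\vartheta_t(d\mu)=\Theta_\mu(t)\,d\mu/\mu$, which is Yor's formula.

\section{Concluding remarks}\label{sc}

Theorems \ref{t1} and \ref{t2} and Proposition \ref{pno} settle for which drifts the path form of \eqref{har} holds. The converses, Theorems \ref{t3} and \ref{t4}, are proved only for $n=1$ and $\nu=0$, where both sides of the identity are built from the same Brownian motion. In Theorem \ref{t3}\,(d), we have not characterized the infinite null sets of $x$ that suffice. We also do not know whether \eqref{zeta} has a matrix analogue that would accompany the identity of \cite{ass}.

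\begin{thebibliography}{99}

\bibitem{ady} L.~Alili, D.~Dufresne, M.~Yor, Sur l'identit\'e de Bougerol pour les fonctionnelles exponentielles du mouvement brownien avec drift, in: Exponential Functionals and Principal Values Related to Brownian Motion, Bibl.\ Rev.\ Mat.\ Iberoamericana, Madrid, 1997, 3--14.

\bibitem{ag} L.~Alili, J.-C.~Gruet, An explanation of a generalized Bougerol's identity in terms of hyperbolic Brownian motion, ibid., 15--33.

\bibitem{ass} T.~Assiotis, A matrix Bougerol identity and the Hua--Pickrell measures, Electron.\ Commun.\ Probab.\ {\bf 23} (2018).

\bibitem{bn} O.~Barndorff-Nielsen, Hyperbolic distributions and distributions on hyperbolae, Scand.\ J.\ Statist.\ {\bf 5} (1978), 151--157.

\bibitem{bdy} J.~Bertoin, D.~Dufresne, M.~Yor, Some two-dimensional extensions of Bougerol's identity in law for the exponential functional of linear Brownian motion, Rev.\ Mat.\ Iberoam.\ {\bf 29} (2013), 1307--1324.

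\bibitem{bou} Ph.~Bougerol, Exemples de th\'eor\`emes locaux sur les groupes r\'esolubles, Ann.\ Inst.\ H.\ Poincar\'e Sect.\ B {\bf 19} (1983), 369--391.

\bibitem{bou15} Ph.~Bougerol, The Matsumoto and Yor process and infinite dimensional hyperbolic space, arXiv:1408.2108.

\bibitem{bps} B.~Budway, S.~Pal, M.~Shkolnikov, Intertwining diffusions and wave equations, arXiv:1306.0857.

\bibitem{ek} S.N.~Ethier, T.G.~Kurtz, Markov Processes: Characterization and Convergence, Wiley, New York, 1986.

\bibitem{h20} Y.~Hariya, On some identities in law involving exponential functionals of Brownian motion and Cauchy random variable, Stochastic Process.\ Appl.\ {\bf 130} (2020), 5999--6037. Numbering follows arXiv:1811.08647.

\bibitem{h22} Y.~Hariya, Extensions of Bougerol's identity in law and the associated anticipative path transformations, Stochastic Process.\ Appl.\ {\bf 146} (2022), 311--334; arXiv:2104.01803.

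\bibitem{hm} Y.~Hariya, Y.~Matsumura, On two-dimensional extensions of Bougerol's identity in law, arXiv:2208.11954.

\bibitem{kl} A.E.~Koudou, C.~Ley, Characterizations of GIG laws: a survey, Probab.\ Surv.\ {\bf 11} (2014), 161--176.

\bibitem{leb} N.N.~Lebedev, Special Functions and Their Applications, Dover, New York, 1972.

\bibitem{my1} H.~Matsumoto, M.~Yor, An analogue of Pitman's $2M-X$ theorem for exponential Wiener functionals, Part I: A time-inversion approach, Nagoya Math.\ J.\ {\bf 159} (2000), 125--166.

\bibitem{my2} H.~Matsumoto, M.~Yor, An analogue of Pitman's $2M-X$ theorem for exponential Wiener functionals, Part II: The role of the generalized inverse Gaussian laws, Nagoya Math.\ J.\ {\bf 162} (2001), 65--86.

\bibitem{mys} H.~Matsumoto, M.~Yor, Exponential functionals of Brownian motion, I and II, Probab.\ Surv.\ {\bf 2} (2005), 312--347 and 348--384.

\bibitem{rp} L.C.G.~Rogers, J.W.~Pitman, Markov functions, Ann.\ Probab.\ {\bf 9} (1981), 573--582.

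\bibitem{vak} S.~Vakeroudis, Bougerol's identity in law and extensions, Probab.\ Surv.\ {\bf 9} (2012), 411--437.

\bibitem{yor} M.~Yor, On some exponential functionals of Brownian motion, Adv.\ in Appl.\ Probab.\ {\bf 24} (1992), 509--531.

\end{thebibliography}
\end{document}
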